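\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\soc}{\operatorname{soc}}

\begin{document}

\title{Tensor products of extremal weight modules and crystals\\ in types $B_\infty$, $C_\infty$ and $D_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Littlewood--Richardson rule for the extremal weight modules of the quantum groups of types $B_\infty$, $C_\infty$ and $D_\infty$, and another one for their crystals, with no restriction on the weights. For modules we determine the composition multiplicities and the socle filtration of every tensor product $V(\lambda)\otimes V(\mu)$. For crystals, levels of opposite signs produce connected components which are not extremal. They belong to a family indexed by two dominant weights and a partition, and we decompose all tensor products in this family. We also classify the simple integrable modules and the connected normal crystals in which each element is killed by almost all Chevalley generators, respectively Kashiwara operators. The former are the extremal weight modules, and the latter form the above family.
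\end{abstract}

\section{Introduction}

The Littlewood--Richardson rule
\begin{equation}
V(\kappa)\otimes V(\kappa')\simeq\bigoplus_{\tau}V(\tau)^{\oplus c_{\kappa,\kappa'}^{\tau}}\label{LR}
\end{equation}
governs the polynomial representations of $\mathfrak{gl}_n$ for large $n$. Lecouvey \cite{Lec} attached to each partition a simple module over the quantum group $U$ of type $B_\infty$, $C_\infty$ or $D_\infty$, and stated (\ref{LR}) for these modules and for their crystals. They are the level zero members of Kashiwara's family of extremal weight modules $V(\lambda)$, where $\lambda$ runs over the whole weight lattice $P$. A weight is an eventually constant sequence, and its level $\ell(\lambda)$ is the limit of this sequence.

For crystals, Naito and Sagaki \cite{NS} decomposed $B(\lambda)\otimes B(\mu)$ when both levels are nonnegative, recovering (\ref{LR}) in level zero. Heo \cite{Heo} studied the resulting Grothendieck ring. The type $A$ theory is due to Kwon \cite{Kw1,Kw2}, who also decomposed the product of a highest weight crystal by a lowest weight crystal in type $A_\infty$ \cite{Kw3}.

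For modules, (\ref{LR}) cannot hold as stated in \cite{Lec}, because the tensor square of the vector representation has a trivial quotient (see Remark (i) after Theorem \ref{th_mod}). The problem is rather to find composition multiplicities and socle filtrations. Kwon and Lee \cite{KL} solved it in type $A_{+\infty}$. At $q=1$, the level zero case was treated by Penkov and Styrkas \cite{PS}, and the products of the spin module with tensor modules by Sam and Snowden \cite{SS}. Penkov and Zadunaisky \cite{PZ} recently obtained a Pieri rule for $\mathfrak{gl}(\infty)$, in which modules with zero socle appear.

\bigskip

\noindent In this paper we solve both problems in types $B_\infty$, $C_\infty$, $D_\infty$ for all $\lambda,\mu\in P$. Call $d(\lambda)=\sum_i\max(|\lambda_i|-|\ell(\lambda)|,0)$ the degree of $\lambda$. Let $F_dM$ be the submodule of $M=V(\lambda)\otimes V(\mu)$ generated by the weight vectors of degree at least $d$. We prove in Theorem \ref{th_mod} that
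\[
\bigcap_dF_dM=0,\qquad F_dM/F_{d+1}M\simeq\bigoplus_{d(\nu)=d}V(\nu)^{\oplus m_{\lambda,\mu}^{\nu}},
\]
where $m_{\lambda,\mu}^\nu$ is an ordinary tensor multiplicity in an explicit finite rank. If $\ell(\lambda)\ell(\mu)\geq0$, this filtration is the socle filtration, once zero layers are omitted. If $\ell(\lambda)\ell(\mu)<0$, the socle is zero. In level zero, the right-hand side of (\ref{LR}) turns out to be the socle of the left-hand side.

Extremal weight crystals are not closed under tensor product, so we enlarge the family to the crystals
\[
B(\chi,\kappa,\beta)=B(-\chi)\otimes B(\kappa)\otimes B(\beta),
\]
where $\chi,\beta$ are dominant weights and $\kappa$ is a partition. They are connected and pairwise non-isomorphic, and they are extremal only when $\chi=0$ or $\beta=0$. Theorem \ref{th_crys} decomposes the product of any two of them by a single formula with nonnegative terms. In particular it decomposes $B(\lambda)\otimes B(\mu)$ for all $\lambda,\mu$.

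Both families have an intrinsic description. Say that a module or a crystal is \emph{tame} if each of its elements is killed by the raising and lowering operators of all but finitely many colors. The simple tame integrable modules are exactly the $V(\lambda)$ (Theorem \ref{th_simple}). The connected tame normal crystals are exactly the $B(\chi,\kappa,\beta)$ (Theorem \ref{th_class}). Tameness is a weak form of the large annihilator condition of \cite{DPS}, which singles out level zero.

\bigskip

\noindent Section 2 fixes the notation and lists the known results we use. The degree filtration is introduced in Section 3, where we classify the simple tame modules. Sections 4 and 5 contain the rules for modules and for crystals. We end with a question.

\section{Background}

\subsection{Levels, ranks and degrees}

Let $\g$ be of type $B_\infty$, $C_\infty$ or $D_\infty$, with nodes $I=\{0,1,2,\dots\}$. The simple roots are $\alpha_i=\epsilon_{i+1}-\epsilon_i$ for $i\geq1$ and, respectively, $\alpha_0=\epsilon_1$, $2\epsilon_1$, $\epsilon_1+\epsilon_2$. We write $h_i$ for the simple coroots, $\omega_i$ for the fundamental weights and $W$ for the Weyl group. The lattice $P=\bigoplus_i\mathbb{Z}\omega_i$ consists of the eventually constant sequences $\lambda=(\lambda_1,\lambda_2,\dots)$ of integers and, in types $B_\infty$ and $D_\infty$, of those with entries in $\frac12+\mathbb{Z}$. The set $P^+$ of dominant weights is defined by $0\leq\lambda_1\leq\lambda_2\leq\cdots$, or by $|\lambda_1|\leq\lambda_2\leq\cdots$ in type $D_\infty$.

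Let $U=U_q(\g)$ be the quantum group over $\mathbb{C}(q)$, with the coproduct of \cite{Lec}:
\[
\Delta(e_i)=e_i\otimes t_i^{-1}+1\otimes e_i,\qquad\Delta(f_i)=f_i\otimes1+t_i\otimes f_i.
\]
The objects attached to $I_n=\{0,\dots,n-1\}$ are denoted $\g_n$, $U_n$, $W_n$. We always take $n\geq4$.

The \emph{level} of $\lambda\in P$ is $\ell=\ell(\lambda)=\lim_i\lambda_i$. Its \emph{rank} $\rk\lambda$ is the least $k$ such that $\lambda_i=\ell$ for all $i>k$. Once the level is fixed, we identify a weight of rank at most $n$ with the weight $(\lambda_1,\dots,\lambda_n)$ of $\g_n$. Put
\[
d(\lambda)=\sum_i\max(|\lambda_i|-|\ell|,0),\qquad\|\lambda\|=\sum_i\bigl||\lambda_i|-|\ell|\bigr|.
\]
These integers are $W$-invariant. The \emph{degree} $d$ is a convex function on the weights of a given level, and
\begin{equation}
d(\lambda+\mu)\leq d(\lambda)+d(\mu)\quad\text{if }\ell(\lambda)\ell(\mu)\geq0.\label{subadd}
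\end{equation}
We call $\lambda$ \emph{reduced} if $\rk\lambda\leq\|\lambda\|+1$. Dominant weights are reduced, and every orbit contains a reduced weight. Since $W$ acts by signed permutations (with an even number of signs in type $D_\infty$), one has
\begin{equation}
\lambda'\in W\lambda,\quad\rk\lambda,\rk\lambda'\leq n,\quad n>\|\lambda\|\quad\Longrightarrow\quad\lambda'\in W_n\lambda.\label{conj}
\end{equation}

For a partition $\kappa=(\kappa_1\geq\kappa_2\geq\cdots)$ set $\phi_n(\kappa)=\kappa_1\epsilon_n+\kappa_2\epsilon_{n-1}+\cdots$. For $\beta\in P^+$, the orbit of $\beta+\phi_n(\kappa)$ is the same for all $n>\|\beta\|+|\kappa|$. We denote it by $(\kappa;\beta)$ and write $\kappa$ for $(\kappa;0)$. Its elements $\lambda$ satisfy $d(\lambda)=|\kappa|$ and $\|\lambda\|=\|\beta\|+|\kappa|$. Each orbit of nonnegative level is $(\kappa;\beta)$ for a unique pair, the parts of $\kappa$ being the positive numbers among the $|\lambda_i|-\ell$.

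\subsection{Extremal weight modules and crystals}

All modules are integrable with weights in $P$, hence are direct sums of finite-dimensional simple $U_n$-modules. All crystals are normal, that is, disjoint unions of crystals of such modules for each $I_n$.

The extremal weight module $V(\lambda)$ of \cite{Ka94} is generated by a vector $u_\lambda$. It is the union of the submodules $V_n(\lambda)=U_nu_\lambda$, and $V_n(\lambda)$ is the simple $U_n$-module with extremal weight $(\lambda_1,\dots,\lambda_n)$. Thus $V(\lambda)$ is simple, and its crystal $B(\lambda)=\bigcup_nB_n(\lambda)$ is connected. Up to isomorphism, both depend only on $W\lambda$ (see \cite[\S3]{NS}). We therefore label them by orbits or by reduced weights, and sums over $\nu$ are sums over orbits. By convexity, the weights of $V(\lambda)$ have degree at most $d(\lambda)$.

A module is \emph{tame} if each vector is killed by $e_i$ and $f_i$ for all large $i$. A crystal is \emph{tame} if each vertex $b$ satisfies $\varepsilon_i(b)=\varphi_i(b)=0$ for all large $i$. Both $V(\lambda)$ and $B(\lambda)$ are tame, and tameness passes to tensor products and subquotients.

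Our tensor rule for crystals is
\begin{equation}
\widetilde f_i(b\otimes b')=\begin{cases}\widetilde f_ib\otimes b'&\text{if }\varphi_i(b)>\varepsilon_i(b'),\\ b\otimes\widetilde f_ib'&\text{otherwise.}\end{cases}\label{tens}
\end{equation}
The involution $e_i\leftrightarrow f_i$, $t_i\mapsto t_i^{-1}$ exchanges $V(\lambda)$ and $V(-\lambda)$ and reverses tensor products. On crystals it reverses the arrows. We call it \emph{duality}.

We shall use the following facts. Here $\chi,\beta\in P^+$.

\begin{enumerate}
\item[(F1)] The vector $u_\beta\otimes u_{-\chi}$ generates $V_n(\beta)\otimes V_n(-\chi)$. Its defining relations are that it has weight $\beta-\chi$ and is killed by $e_i^{\chi(h_i)+1}$ and $f_i^{\beta(h_i)+1}$ for $i\in I_n$. This holds for $U_n$ \cite[23.3.6]{Lu} and for $\g_n$ \cite{PRV}, and for either order of the factors. It passes to the limit $n\to\infty$.
\item[(F2)] $V_n(\lambda+\mu)$ occurs in $V_n(\lambda)\otimes V_n(\mu)$ for all $\lambda,\mu\in P$. This is the PRV conjecture, proved in \cite{Ku,Ma}.
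\item[(F3)] For partitions $\kappa,\kappa'$ one has $B(\kappa)\otimes B(\kappa')\simeq\bigoplus_\tau B(\tau)^{\oplus c_{\kappa,\kappa'}^\tau}$ and $B(\kappa)\otimes B(\beta)\simeq B(\kappa;\beta)$ \cite[\S\S4.1--4.2]{NS}.
\end{enumerate}

\subsection{Specialization at $q=1$}\label{sub_spec}

Let $\mathbf A\subset\mathbb{C}(q)$ be the local ring at $q=1$. The usual $\mathbf A$-form of $U_n$ applied to $u_\lambda$ is a lattice in $V_n(\lambda)$. Its reduction $V_n^\circ(\lambda)$ modulo $q-1$ is the simple $\g_n$-module with the same character \cite[\S3.4]{HK}. The map $V_n^\circ(\lambda)\to V_{n+1}^\circ(\lambda)$ is nonzero, hence injective. So each lattice is a direct summand of the next one.

Let $M$ be a tensor product of modules $V(\lambda)$, let $M_n$ be the product of the corresponding $V_n(\lambda)$, and let $M_{\mathbf A}$ be the union of the product lattices. For a subspace $X\subset M$, write $X^\circ$ for the image of $X\cap M_{\mathbf A}$ in $M^\circ=M_{\mathbf A}/(q-1)M_{\mathbf A}$. This operation preserves inclusions, increasing unions, weight decompositions and finite dimensions. It takes $U$-submodules to $\g$-submodules. It takes a $U_n$-submodule of $M_n$ to a $\g_n$-submodule of $M_n^\circ$ with the same character.

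\section{The degree filtration}

Subsections \ref{sub_fil} and \ref{sub_mult} apply without change to $\g$-modules. In them, all the weights of the modules $X$ have the same level $\ell$.

\subsection{Definition and layers}\label{sub_fil}

The degree of a simple $U_n$-module with weights of rank at most $n$ is the degree of its highest weight. It is the largest degree of any of its weights.

\begin{lemma}\label{lem_key}
Let $m\geq n$ and let $\eta$ be a $\g_m$-dominant weight of rank at most $m$. Suppose that $V_m(\eta)$ contains a nonzero $U_n$-highest weight vector $v$ whose weight $\xi$ satisfies $\rk\xi\leq n$ and $d(\xi)=d(\eta)$. Then $\xi\in W_m\eta$.
\end{lemma}

\begin{proof}
The existence of $v$ depends only on characters, so we may take $q=1$. Let $s$ be the number of $i\leq n$ such that $|\xi_i|\leq|\ell|$. Choose $h\in\mathbb{R}^m$ with
\[
0<|h^1|<\dots<|h^s|<|h^{n+1}|<\dots<|h^m|<|h^{s+1}|<\dots<|h^n|,
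\]
the coordinate $h^i$ being negative exactly when $\xi_i$ is. Then $h$ defines a positive system of $\g_m$ which contains that of $\g_n$.

Let $\alpha$ be an $h$-positive root which is not a root of $\g_n$. Let $p$ be the index in its support with $|h^p|$ largest. Then $|\xi_p|\geq|\ell|$, and adding $\alpha$ to $\xi$ increases $|\xi_p|$. The other index $p'$ in the support, if any, satisfies $|\xi_{p'}|\leq|\ell|$. Hence $d(\xi+\alpha)>d(\eta)$, and $\xi+\alpha$ is not a weight of $V_m(\eta)$. So $v$ is a highest weight vector for the positive system defined by $h$.
\end{proof}

Let $F_dX$ be the submodule of $X$ generated by the weight vectors of degree at least $d$. An \emph{exhaustion} of $X$ is an increasing sequence of $U_n$-submodules $X_n$, defined for large $n$, with union $X$ and such that the weights of $X_n$ have rank at most $n$. One always exists: take for $X_n$ the sum of all weight spaces of rank at most $n$. Let $X_n^{\geq d}$ be the sum of the simple submodules of $X_n$ of degree at least $d$. It is generated by the weight vectors of $X_n$ of degree at least $d$. Therefore
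\begin{equation}
X_n^{\geq d}\subset X_{n+1}^{\geq d},\qquad F_dX=\bigcup_nX_n^{\geq d}.\label{union}
\end{equation}
In the setting of \S\ref{sub_spec}, this gives $(F_dM)^\circ=F_d(M^\circ)$.

\begin{proposition}\label{prop_layer}
The module $F_dX/F_{d+1}X$ is a direct sum of modules $V(\nu)$ with $d(\nu)=d$. A connected crystal whose weights have bounded degree is an extremal weight crystal.
\end{proposition}

\begin{proof}
By (\ref{union}), the quotient is generated by $U_n$-highest weight vectors $v$ whose weight $\xi$ has degree $d$ and rank at most $n$, for varying $n$. It has no weight of degree greater than $d$. For $m\geq n$, Lemma \ref{lem_key} shows that all the simple components of $U_mv$ have extremal weight $\xi$. Extremal weights have multiplicity one, so $U_mv\simeq V_m(\xi)$. Hence $Uv\simeq V(\xi)$.

In the crystal, take a vertex of maximal degree and of rank at most $n$. Let $b$ be the highest vertex of its $I_n$-component. By Lemma \ref{lem_key}, the $I_m$-component of $b$ is $B_m(\wt b)$ for all $m\geq n$. So the crystal is $B(\wt b)$.
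\end{proof}

\subsection{Multiplicities}\label{sub_mult}

Let $[X:V(\nu)]$ be the supremum of the number of layers isomorphic to $V(\nu)$ in a finite filtration of $X$. Take $\nu$ reduced of level $\ell$, and an exhaustion of $X$. Consider the spaces of coinvariants
\[
H_n^\nu(X)=(X_n\otimes V_n(-\nu))_{U_n},\qquad H^\nu(X)=(X\otimes V(-\nu))_U=\varinjlim H_n^\nu(X).
\]
For $n>\|\nu\|$, the dimension of $H_n^\nu(X)$ is the multiplicity $[X_n:V_n(\nu)]$. The functor $H^\nu$ is exact, because it is the direct limit of the exact functors $X\mapsto(X\otimes V(-\nu))_{U_n}$.

\begin{lemma}\label{lem_H}
Put $d=d(\nu)$.
\begin{enumerate}
\item $[X:V(\nu)]=\dim H^\nu(X)$, and this is the multiplicity of $V(\nu)$ in $F_dX/F_{d+1}X$.
\item For $n>\|\nu\|$, the map $H_n^\nu(X)\to H^\nu(X)$ is injective if and only if $V_n(\nu)$ does not occur in $X_n\cap F_{d+1}X$.
\end{enumerate}
\end{lemma}

\begin{proof}
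If $\eta\notin W\nu$ has level $\ell$, then $H_n^\nu(V(\eta))=0$ for large $n$. The space $H_n^\nu(V(\nu))$ is the line spanned by the class of $u_\nu\otimes u_{-\nu}$, so its transition maps are bijective. By (\ref{union}) we have $H^\nu(F_{d+1}X)=0$. By Proposition \ref{prop_layer} and exactness, $H^\nu(X/F_dX)=0$. Hence $H^\nu(X)\simeq H^\nu(F_dX/F_{d+1}X)$, and 1 follows by exactness.

Each nonzero element of $H_n^\nu(X)$ comes from a submodule $S\simeq V_n(\nu)$ of $X_n$. If $S\subset F_{d+1}X$, this element vanishes in $H^\nu(X)$. Otherwise $S$ generates a copy of $V(\nu)$ in $F_dX/F_{d+1}X$, and the element does not vanish. This proves 2.
\end{proof}

\subsection{Simple tame modules}

\begin{lemma}\label{lem_top}
Let $\g$ be of type $C_\infty$ or $D_\infty$, and $M=V^\circ(a\omega_0)\otimes V^\circ(-b\omega_0)$ with $a,b\in\mathbb{N}$. For even $n$, let $z_n\in M_n$ be the product of the $\g_n$-highest weight vectors of the two factors. Then every nonzero submodule $K\subset M$ contains some $z_n$.
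\end{lemma}

\begin{proof}
Choose $n$ even with $K\cap M_n\neq0$. By (F1), the linear form ``coefficient of $u_{a\omega_0}\otimes u_{-b\omega_0}$'' generates the dual of $M_n$. So $K\cap M_n$ contains a weight vector
\[
x=u_{a\omega_0}\otimes u_{-b\omega_0}+\sum x'\otimes x'',\qquad\wt x''>-b\omega_0.
\]
Apply $\prod_{i=1}^ne_{\epsilon_i+\epsilon_{n+i}}^{\,c}$, where $c=2\ell(b\omega_0)$ and $e_\alpha$ is a root vector. These root vectors kill the first factors, whose coordinates of index greater than $n$ are already maximal. Their product takes $u_{-b\omega_0}$ to a highest weight vector of $V_{2n}^\circ(-b\omega_0)$. It therefore kills each $x''$, by weight. The result is a nonzero multiple of $z_{2n}$.
\end{proof}

\begin{theorem}\label{th_simple}
Every simple tame $U$-module is isomorphic to some $V(\lambda)$.
\end{theorem}

\begin{proof}
Let $X$ be simple and tame, of level $\ell$. It suffices to find $d$ such that $F_dX\neq X$. Indeed, $F_dX$ is then zero and Proposition \ref{prop_layer} applies.

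By tameness and (F1), $X=M/K$ with $M=V(\beta)\otimes V(-\chi)$ for some $\beta,\chi\in P^+$. Put $Y=M^\circ/K^\circ$. The modules $X_n=M_n/(K\cap M_n)$ and $M_n^\circ/(K\cap M_n)^\circ$ have the same character, and both are generated by the class of $u_\beta\otimes u_{-\chi}$. Hence $Y\neq0$. Moreover, $F_dX=X$ implies $X_n=X_n^{\geq d}$ for large $n$, and so $F_dY=Y$. It is thus enough to show that $F_dY\neq Y$ for some $d$.

In type $C_\infty$ put $\theta=1$ and $\gamma_k=2\epsilon_{k+1}$. In the other types put $\theta=2$ and $\gamma_k=\epsilon_{k+1}+\epsilon_{k+2}$. Consider the pairs $(w,k)$ where $w\in Y$ is a nonzero weight vector killed by $e_i,f_i$ for all $i>k$. Choose one for which $b=\max\{j\mid e_{\gamma_k}^jw\neq0\}$ is as small as possible. The pair $(e_{\gamma_k}^bw,k+\theta)$ is of the same kind. So minimality and induction give
\begin{equation}
e_{\gamma_{k+p\theta}}^b\cdots e_{\gamma_{k+\theta}}^be_{\gamma_k}^bw\neq0\quad\text{for all }p\geq0.\label{nonzero}
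\end{equation}

Let $\g'\subset\g$ be the subalgebra with simple roots $\gamma_k,\alpha_{k+1},\alpha_{k+2},\dots$. It has type $C_\infty$ or $D_\infty$. By (F1), the $\g'$-module generated by $w$ is a quotient of the module of Lemma \ref{lem_top} for $\g'$, with $(a-b)\omega_0=(\ell,\ell,\dots)$. By (\ref{nonzero}), no $z_n$ lies in the kernel. So the kernel is zero. Using (F1) again, we see that for every $n$ the $\g_n'$-module generated by $w$ contains the simple module with extremal weight $(\ell,\dots,\ell)$.

Consequently the $\g_{k+n}$-module generated by $w$ has a component $V_{k+n}^\circ(\eta)$ which contains this simple $\g_n'$-module. Count the coordinates of a highest weight which exceed $|\ell|$ in absolute value. By the interlacing rules \cite[Ch.~8]{GW}, this number drops by at most one from $\mathfrak{so}_N$ to $\mathfrak{so}_{N-1}$, and by at most two from $\mathfrak{sp}_{2N}$ to $\mathfrak{sp}_{2N-2}$. So $\eta$ has at most $2k+1$ such coordinates. All its coordinates are bounded by $L=\ell(\beta)+\ell(\chi)$ in absolute value. Hence $d(\eta)\leq(2k+1)L$, whatever $n$ is. By (\ref{union}), $w\notin F_dY$ for $d>(2k+1)L$.
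\end{proof}

\section{Littlewood--Richardson rule for the modules}

\subsection{Contractions at $q=1$}

Let $E=V^\circ(\epsilon_1)$ be the vector representation of $\g$, with its invariant form, and let $E_n=V_n^\circ(\epsilon_1)$. Let $N$ be a $\g$-module whose weights have level $\ell\geq0$ and degree $0$. By Proposition \ref{prop_layer}, it is a direct sum of modules $V^\circ(\beta)$ with $\beta\in P^+$. Let $N_n$ be the sum of its weight spaces of rank at most $n$. For $i\geq2$, the coefficient of $\alpha_i$ in $\beta-\delta$ is $\sum_{j>i}(\beta_j-\delta_j)$. It follows that a summand $V^\circ(\beta)$ contributes $V_n^\circ(\beta)$ to $N_n$ if $\rk\beta\leq n$, and nothing otherwise.

We call $T=N\otimes E^{\otimes r}$, with the exhaustion $T_n=N_n\otimes E_n^{\otimes r}$, a \emph{standard module of exponent} $r$. Standard modules of negative exponent are zero by convention. The weights of $T$ have degree at most $r$. Put
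\[
\sigma=1\ \text{ if }\ell\neq0,\qquad\sigma=2\ \text{ if }\ell=0.
\]
The next lemma follows the pattern of \cite{PS} and \cite[\S2.2]{SS}, which treat $N$ trivial and $N$ the spin module.

\begin{lemma}\label{lem_contr}
Let $T$ be standard of exponent $r$.
\begin{enumerate}
\item Every nonzero submodule of $T$ has a weight of degree $r$.
\item There are a standard module $T'$ of exponent $r-\sigma$ and a morphism $c:T\to T'$ such that $c(T_n)\subset T_n'$ and $T_n\cap\ker c=T_n^{\geq r}$ for all $n>r$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $v_j\in E$ have weight $\epsilon_j$. For a weight vector $w\in E_n$ and $j>n$, there is a root vector $y_{w,j}$ of weight $\epsilon_j+\wt w$ which acts on $E$ by $x\mapsto(w,x)v_j\pm(v_j,x)w$. It kills $N_n$, since no coordinate of a weight of $N$ exceeds $\ell$. It also kills $v_i$ for $i>n$. Let $x\in T_n$ be a nonzero weight vector. The component of $y_{w_1,n+1}\cdots y_{w_r,n+r}\,x$ in $N\otimes v_{n+1}\otimes\dots\otimes v_{n+r}$ is the contraction of $x$ with $w_1\otimes\dots\otimes w_r$. It is nonzero for suitable $w_i$. We obtain a weight with $r$ coordinates equal to $\ell+1$.

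2. Any morphism to a standard module of smaller exponent kills $T_n^{\geq r}$, so only the other inclusion needs proof. If $\ell=0$, let $c$ be the sum of the contractions of two factors $E$. The assertion is Weyl's description of traceless tensors \cite[\S10.2]{GW}.

Suppose $\ell>0$ and put $N'=(N\otimes E)/F_1(N\otimes E)$. Let $c=(c_1,\dots,c_r)$, where $c_j$ applies the projection $N\otimes E\to N'$ to $N$ and the $j$-th factor $E$. Let $\Omega_n\in\g_n\otimes\g_n$ be the Casimir tensor, normalized by $(\epsilon_i,\epsilon_j)=\delta_{ij}$. On a component $V_n^\circ(\eta)$ of $V_n^\circ(\beta)\otimes V_n^\circ(\zeta)$, where $\eta,\beta,\zeta$ are highest weights, it acts by a scalar at most $(\beta,\zeta)$. Equality holds exactly when $\eta=\beta+\zeta$.

Let $x\in(N_n\otimes E_n)\cap F_1(N\otimes E)$. Then $x\in(N_m\otimes E_m)^{\geq1}$ for some $m\geq n$. A component of positive degree in $V_m^\circ(\beta)\otimes E_m$ must have highest weight $\beta+\epsilon_m$ with $\beta_m=\ell$. Hence $\Omega_mx=\ell x$. But $(\Omega_m-\Omega_n)x$ lies in $N\otimes E'$, where $E'$ is spanned by the vectors of weights $\pm\epsilon_j$ with $j>n$. Therefore $\Omega_nx=\ell x$.

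Summing over the $r$ factors, we find that $\Omega_n$, acting on the product of $N_n$ and $E_n^{\otimes r}$, equals $\ell r$ on $T_n\cap\ker c$. Now consider $V_n^\circ(\beta)\subset N_n$ and $V_n^\circ(\zeta)\subset E_n^{\otimes r}$. We have
\[
(\beta,\zeta)\leq\ell\sum_i|\zeta_i|\leq\ell r.
\]
So the eigenvalue $\ell r$ can occur only on the component of highest weight $\beta+\zeta$, and only if $\sum_i|\zeta_i|=r$ and $\beta_i\zeta_i=\ell|\zeta_i|$ for all $i$. In that case $d(\beta+\zeta)=r$.
\end{proof}

\begin{proposition}\label{prop_std}
Let $T$ be standard of exponent $r$, and let $n>r$.
\begin{enumerate}
\item The simple submodules of $T_n$ have degree congruent to $r$ modulo $\sigma$, and $T_n\cap F_dT=T_n^{\geq d}$ for all $d$.
\item If $e=r-k\sigma$ with $k\geq0$, every nonzero submodule of $T/F_{e+1}T$ has a weight of degree $e$.
\end{enumerate}
\end{proposition}

\begin{proof}
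Iterating $c$ gives morphisms $c^k:T\to T^{(k)}$, where $T^{(k)}$ is standard of exponent $r-k\sigma$. A simple submodule $S\subset T_n$ of degree $e$ is mapped injectively at each step, as long as the exponent of the source exceeds $e$. It cannot embed in a standard module of exponent less than $e$. So $e=r-k\sigma$ for some $k$, and $c^k(S)\neq0$. Since $F_{e+1}T^{(k)}=0$, we get $S\not\subset F_{e+1}T$. This proves 1. It also shows that $\ker c^k=F_{r-k\sigma+1}T$ for every $k$. Assertion 2 now follows from Lemma \ref{lem_contr}(1) applied to $T^{(k)}$.
\end{proof}

Let $\lambda$ be reduced, with orbit $(\kappa;\beta)$. Set
\[
T^\lambda=V^\circ(\beta)\otimes E^{\otimes d(\lambda)},\qquad K^\lambda=F_{d(\lambda)}T^\lambda=\ker c,\qquad K_n^\lambda=K^\lambda\cap T_n^\lambda.
\]
The module $K^\lambda$ is semisimple by Proposition \ref{prop_layer}.

\begin{lemma}\label{lem_retract}
Fix $n>\|\lambda\|$. Then $V^\circ(\lambda)$ is a direct summand of $K^\lambda$, in such a way that the inclusion and the projection restrict to maps between $V_m^\circ(\lambda)$ and $K_m^\lambda$ for all $m\geq n$.
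\end{lemma}

\begin{proof}
The module $E_n^{\otimes|\kappa|}$ has a component of highest weight $\phi_n(\kappa)$. So $K_n^\lambda$ contains a highest weight vector of weight $\beta+\phi_n(\kappa)$, and this weight lies in $W_n\lambda$ by (\ref{conj}). This vector generates a copy of $V^\circ(\lambda)$, as in Proposition \ref{prop_layer}, and $V_m^\circ(\lambda)\subset K_m^\lambda$ for $m\geq n$.

Choose any projection onto this copy. The $\g_m$-module $K_m^\lambda$ is generated by highest weight vectors of degree $d(\lambda)$ and rank at most $m$. By Lemma \ref{lem_key} and (\ref{conj}), the nonzero images of these vectors have weights in $W_m\lambda$. Hence they lie in $V_m^\circ(\lambda)$.
\end{proof}

\subsection{Stable multiplicities}

Let $\lambda,\mu,\nu$ be reduced weights and put $n_0=\|\lambda\|+\|\mu\|+\|\nu\|+4$. If $\ell(\nu)=\ell(\lambda)+\ell(\mu)$, define
\begin{equation}
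m_{\lambda,\mu}^\nu=[V_{n_0}(\lambda)\otimes V_{n_0}(\mu):V_{n_0}(\nu)].\label{defm}
\end{equation}
Otherwise put $m_{\lambda,\mu}^\nu=0$. By (\ref{conj}), this number depends only on the three orbits. It is a number of Kashiwara--Nakashima tableaux. Indeed, if $\lambda',\nu'$ are the highest weights of $V_{n_0}(\lambda)$ and $V_{n_0}(\nu)$, it counts the $b\in B_{n_0}(\mu)$ of weight $\nu'-\lambda'$ such that $\varepsilon_i(b)\leq\lambda'(h_i)$ for all $i\in I_{n_0}$.

The stability of such multiplicities is classical in level zero, and Naito and Sagaki \cite{NS} prove it when one factor is dominant and the other has level zero. We need the stronger statement that the transition maps are bijective.

\begin{proposition}\label{prop_stable}
Suppose $\ell(\nu)=\ell(\lambda)+\ell(\mu)$, and let $M$ be $V(\lambda)\otimes V(\mu)$ or its specialization. Then $H_n^\nu(M)\to H_{n+1}^\nu(M)$ is bijective for all $n\geq n_0$. In particular $[M:V(\nu)]=m_{\lambda,\mu}^\nu$.
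\end{proposition}

\begin{proof}
Write $Z_n=V_n(\lambda)\otimes V_n(\mu)\otimes V_n(-\nu)=Z_n'\oplus Z_n''$, where $Z_n'$ is the space of invariants and $Z_n''$ is the sum of the nontrivial components. The kernel of our map is $Z_n'\cap Z_{n+1}''$, and it specializes into the corresponding kernel at $q=1$. The dimensions of the source and the target do not change under specialization. So it suffices to treat $q=1$.

The assertion is then symmetric in $\lambda,\mu,-\nu$, and invariant under duality. Two of the three levels are both nonnegative or both nonpositive. We may thus assume $\ell(\lambda),\ell(\mu)\geq0$. Put $\ell=\ell(\nu)$ and $r=d(\lambda)+d(\mu)$, and fix $n\geq n_0$. By Lemma \ref{lem_H}(2) and Proposition \ref{prop_std}(1), the map $H_n^\nu\to H_{n+1}^\nu$ is injective for every standard module of level $\ell$ and exponent at most $r$.

By (\ref{subadd}), $T=T^\lambda\otimes T^\mu=N\otimes E^{\otimes r}$ is standard. Here $N$ is a product of two highest weight modules, and $T_n=T_n^\lambda\otimes T_n^\mu$ is finite-dimensional. We have
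\begin{equation}
\dim H_n^\nu(T)=\sum_\xi\,[N_n:V_n^\circ(\xi)]\,[V_n^\circ(\nu)\otimes E_n^{\otimes r}:V_n^\circ(\xi)],\label{count}
\end{equation}
where $\xi$ runs over the dominant weights of $\g_n$. Let $\iota\xi$ be the dominant weight of $\g_{n+1}$ obtained by inserting one coordinate $\ell$ into $\xi$. The first factor in (\ref{count}) is zero if $d(\xi)>0$. Otherwise it is the multiplicity of $V^\circ(\xi,\ell,\ell,\dots)$ in $N$. So it is unchanged when $(n,\xi)$ is replaced by $(n+1,\iota\xi)$.

The highest weights in $V_n^\circ(\xi)\otimes E_n$ are the dominant weights $\xi\pm\epsilon_i$, together with $\xi$ in type $B_n$ when $\xi_1\neq0$. Each occurs once. If $\xi$ has at least three coordinates equal to $\ell$, then $\iota$ maps them bijectively onto the highest weights in $V_{n+1}^\circ(\iota\xi)\otimes E_{n+1}$. The highest weight of $V_n^\circ(\nu)$ has at least $n-\|\nu\|-1\geq r+3$ coordinates equal to $\ell$, and each step changes at most one of them. Hence (\ref{count}) has the same value for $n$ and $n+1$. So $H_n^\nu(T)\to H_{n+1}^\nu(T)$ is bijective.

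Finally let $K=K^\lambda\otimes K^\mu$, with $K_m=K_m^\lambda\otimes K_m^\mu$. This is the kernel of the map $(c\otimes1,1\otimes c)$ from $T_m$ to $T_m''$, where $T''$ is a sum of two standard modules of exponent less than $r$. We get exact sequences
\[
0\to H_m^\nu(K)\to H_m^\nu(T)\to H_m^\nu(T''),\qquad m=n,\,n+1.
\]
The transition map is bijective in the middle and injective on the right. It is therefore bijective on the left. By Lemma \ref{lem_retract}, the transition map for $M$ is a direct summand of the one for $K$.
\end{proof}

\subsection{The socle filtration}

The socle filtration is defined by $\soc^0M=0$ and $\soc^{k+1}M/\soc^kM=\soc(M/\soc^kM)$.

\begin{theorem}\label{th_mod}
Let $\lambda,\mu\in P$ and $M=V(\lambda)\otimes V(\mu)$.
\begin{enumerate}
\item Every simple subquotient of $M$ is an extremal weight module, and $[M:V(\nu)]=m_{\lambda,\mu}^\nu$ for all $\nu$. Moreover
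\[
F_dM/F_{d+1}M\simeq\bigoplus_{d(\nu)=d}V(\nu)^{\oplus m_{\lambda,\mu}^\nu},\qquad\bigcap_dF_dM=0.
\]
\item Suppose $\ell(\lambda)\ell(\mu)\geq0$. Put $r=d(\lambda)+d(\mu)$. Put $\sigma=2$ if both levels are zero and $\sigma=1$ otherwise. Then for all $k\geq0$
\[
\soc^{k+1}M=F_{r-k\sigma}M,\qquad\soc^{k+1}M/\soc^kM\simeq\bigoplus_{d(\nu)=r-k\sigma}V(\nu)^{\oplus m_{\lambda,\mu}^\nu}.
\]
\item If $\ell(\lambda)\ell(\mu)<0$, then $\soc M=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Everything except the last equality follows from Theorem \ref{th_simple}, Lemma \ref{lem_H} and Propositions \ref{prop_layer} and \ref{prop_stable}.

The space $M^\circ$ is a simple module over $\g\times\g$, being a union of simple $\g_n\times\g_n$-modules. The map
\begin{equation}
\g\otimes M^\circ\to M^\circ,\qquad y\otimes x\mapsto(y\otimes1)x\label{act}
\end{equation}
is equivariant for the diagonal action of $\g$. The highest weights in $\g_n\otimes V_n^\circ(\xi)$ differ from $\xi$ by a root or by zero, so their degrees differ from $d(\xi)$ by at most $2$. By (\ref{union}), the map (\ref{act}) sends $\g\otimes F_{d+2}M^\circ$ into $F_dM^\circ$. Hence $\bigcap_dF_dM^\circ$ is stable under $\g\times\g$. It is a proper subspace, because $m_{\lambda,\mu}^{\lambda+\mu}\neq0$ by (F2). So it is zero.

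For fixed $n$, the finite-dimensional space $M_n^\circ\cap F_dM^\circ$ therefore vanishes for large $d$. It contains $(M_n\cap F_dM)^\circ$, so $M_n\cap F_dM=0$ too.

2. By duality we may assume that both levels are nonnegative. By Lemma \ref{lem_retract}, $M^\circ$ embeds in the standard module $T=T^\lambda\otimes T^\mu$ of exponent $r$, with $M_n^\circ\subset T_n$ for large $n$. So $F_{r+1}M=0$. By Proposition \ref{prop_std}(1), the layers of degree not congruent to $r$ modulo $\sigma$ vanish. It remains to show that $F_eM/F_{e+1}M$ is the whole socle of $M/F_{e+1}M$ for $e=r-k\sigma\geq0$.

Otherwise there is a submodule $X\supsetneq F_{e+1}M$ such that $X\cap F_eM=F_{e+1}M$. The weight vectors of $X$ of degree at least $e$ then lie in $F_{e+1}M$. So the image of $X^\circ$ in $T/F_{e+1}T$ has no weight of degree $e$. By Proposition \ref{prop_std}(2), $X^\circ\subset F_{e+1}T$. On the other hand, for large $n$ the module $X\cap M_n$ has a simple submodule of degree at most $e$. Its specialization lies in $T_n\cap F_{e+1}T$, which contradicts Proposition \ref{prop_std}(1).

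3. Let $S$ be a simple submodule of $M$. By 1, its weights have bounded degree, and so do those of $S^\circ\neq0$. In $M^\circ$, the sum of all submodules with weights of bounded degree is stable under (\ref{act}), hence under $\g\times\g$. So it is the whole of $M^\circ$. In particular $u_\lambda\otimes u_\mu$ generates a submodule with weights of bounded degree.

Take $n\geq\rk\lambda,\rk\mu$, and consider the $p$ commuting subalgebras $\mathfrak{sl}_2$ attached to the roots $\epsilon_{n+2j-1}+\epsilon_{n+2j}$, $1\leq j\leq p$. For their product, one of $u_\lambda,u_\mu$ is a highest weight vector and the other is a lowest weight vector. So $u_\lambda\otimes u_\mu$ generates the full tensor product of the corresponding simple modules. This contains a weight with $2p$ coordinates equal to $|\ell(\lambda)|+|\ell(\mu)|$. As this number exceeds $|\ell(\lambda)+\ell(\mu)|$, the degree of that weight tends to infinity with $p$, a contradiction.
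\end{proof}

\noindent\textbf{Remarks:}

\noindent(i) In level zero, $m_{\kappa,\kappa'}^\tau$ is the Newell--Littlewood number $\sum_{\xi,\eta,\zeta}c_{\xi,\eta}^\kappa c_{\xi,\zeta}^{\kappa'}c_{\eta,\zeta}^\tau$. It equals $c_{\kappa,\kappa'}^\tau$ when $|\tau|=|\kappa|+|\kappa'|$. So the correct form of (\ref{LR}) is
\[
\soc\bigl(V(\kappa)\otimes V(\kappa')\bigr)\simeq\bigoplus_\tau V(\tau)^{\oplus c_{\kappa,\kappa'}^\tau}.
\]
One sees directly that the socle is needed. The invariant forms on the $V_n(\epsilon_1)$ can be chosen compatible, and they give a nonzero map $V(\epsilon_1)^{\otimes2}\to\mathbb{C}(q)$. The gap in the arXiv version of \cite{Lec} is in Lemma 3.2.2, where intersection with a subspace is distributed over a direct sum. The crystal form of (\ref{LR}) is correct, by (F3).

\noindent(ii) Theorems \ref{th_simple} and \ref{th_mod} also hold for $\g$-modules, by the same proofs with the specialization steps omitted.

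\section{Littlewood--Richardson rule for the crystals}

\subsection{A dominant factor on the left}

When the first factor is a highest weight module, the crystal records all the composition factors. The proof rests on an observation used by Bao and Wang \cite{BW}: the quasi-$R$-matrix acts by finite sums on such a product.

\begin{proposition}\label{prop_dom}
For $\beta\in P^+$ and $\mu\in P$ of any level,
\[
B(\beta)\otimes B(\mu)\simeq\bigoplus_\nu B(\nu)^{\oplus m_{\beta,\mu}^\nu}.
\]
\end{proposition}

\begin{proof}
Put $M=V(\beta)\otimes V(\mu)$, $B=B(\beta)\otimes B(\mu)$ and $B_n=B_n(\beta)\otimes B_n(\mu)$. Normalize the canonical basis of $V_n(\mu)$ so that it contains $u_\mu$. It is then contained in that of $V_{n+1}(\mu)$. Indeed, let $u$ be a lowest weight vector of $V_n(\mu)$. The Demazure module $U_{n+1}^+u$ is spanned by canonical basis vectors \cite{Ka93}, and $V_n(\mu)$ is a sum of weight spaces of it. The same holds for $\beta$.

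By \cite[\S27.3]{Lu}, $M_n$ has a canonical basis $\{G(b)\mid b\in B_n\}$. It is characterized by a congruence modulo $q$ with the product basis, and by invariance under a bar involution built from the quasi-$R$-matrix $\sum_\gamma\Theta_\gamma$. For our coproduct, $\Theta_\gamma\in U_\gamma^+\otimes U_{-\gamma}^-$. Now $U_\gamma^+$ kills $V_n(\beta)$ unless $\gamma$ lies in the root lattice of $\g_n$. So the involution of $M_{n+1}$ restricts to that of $M_n$, and $G(b)$ does not depend on $n$.

The dominant weights of degree at least $d$ form an upper set for the dominance order. By \cite[\S\S27.1--27.2]{Lu}, $M_n^{\geq d}$ is therefore spanned by the $G(b)$ with $b$ in an $I_n$-component of degree at least $d$. By (\ref{union}), $F_dM$ is spanned by the $G(b)$ with $b\in B^{\geq d}$, where $B^{\geq d}$ is the union of the components of $B$ having a vertex of degree at least $d$. Since $\bigcap_dF_dM=0$, each component of $B$ has bounded degree. It is thus extremal, by Proposition \ref{prop_layer}.

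Fix $\nu$ of level $\ell(\beta)+\ell(\mu)$, put $d=d(\nu)$ and take $n\geq n_0$. By Proposition \ref{prop_stable}, $B_n$ contains $m_{\beta,\mu}^\nu$ copies of $B_n(\nu)$. By the same proposition and Lemma \ref{lem_H}(2), none of them lies in $B^{\geq d+1}$. By Lemma \ref{lem_key}, each one lies in a component isomorphic to $B(\nu)$. These components are distinct, because extremal weights have multiplicity one. Conversely, every component isomorphic to $B(\nu)$ arises in this way once $n$ is large.
\end{proof}

For $\mu$ of nonnegative level this decomposition is contained in \cite{NS}. For $\mu\in-P^+$, the fact that the components are extremal also follows from \cite{Ka94}.

\subsection{The crystals $B(\chi,\kappa,\beta)$}

The opposite order behaves quite differently. A \emph{descendant} of a vertex is any vertex obtained from it by a possibly empty sequence of operators $\widetilde f_i$. The connectedness below has a type $A_{+\infty}$ analogue in \cite{Kw1}, where the product is extremal.

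\begin{proposition}\label{prop_conn}
Let $\chi\in P^+$ and $\ell(\lambda)\geq0$. The crystal $B(-\chi)\otimes B(\lambda)$ is connected. Its isomorphism class determines $\chi$ and $W\lambda$.
\end{proposition}

\begin{proof}
Take $\lambda$ reduced, of level $\ell$, and let $z_n$ be the lowest vertex of $B_n(\lambda)$. Every vertex of $B(\lambda)$ has $z_n$ as a descendant for all large $n$. For $n>\|\lambda\|$, all the coordinates of $\wt z_n$ are at most $\ell$, and those beyond the $n$-th equal $\ell$. In an extremal weight, moving a coordinate $\ell$ to the left past a smaller one is achieved by a power of some $\widetilde f_j$. So $z_n$ has an extremal descendant whose first $i+2$ coordinates equal $\ell$. We conclude:

\smallskip
$(*)$ for each $i$, every vertex of $B(\lambda)$ has a descendant with $\varepsilon_i=0$.
\smallskip

Among the descendants of a given vertex of $B(-\chi)\otimes B(\lambda)$, choose $b_1\otimes b_2$ such that $\wt b_1+\chi$ has minimal height. On the descendants of $b_1\otimes b_2$, the operators $\widetilde f_i$ can never act on the first factor. By (\ref{tens}), these descendants are the $b_1\otimes b_2'$ with $b_2'$ a descendant of $b_2$, and $\varphi_i(b_1)\leq\varepsilon_i(b_2')$ for all of them. By $(*)$, $\varphi_i(b_1)=0$ for all $i$, that is, $b_1=u_{-\chi}$. Thus every vertex has $u_{-\chi}\otimes z_n$ as a descendant for all large $n$. This proves connectedness.

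We have $\varepsilon_i(u_{-\chi}\otimes b_2)=\chi(h_i)+\varepsilon_i(b_2)$. Together with the above and $(*)$, this gives
\[
\chi(h_i)=\max_b\ \min\{\varepsilon_i(b')\mid b'\text{ is a descendant of }b\}.
\]
So the crystal determines $\chi$. For any vertex and large $n$, the lowest vertex of its $I_n$-component is $u_{-\chi}\otimes z_n$. Its weight then determines $W\lambda$.
\end{proof}

For $\chi,\beta\in P^+$ and a partition $\kappa$, put
\[
B(\chi,\kappa,\beta)=B(-\chi)\otimes B(\kappa)\otimes B(\beta).
\]
Duality exchanges $B(\chi,\kappa,\beta)$ and $B(\beta,\kappa,\chi)$. By (F3), the extremal weight crystals are $B(\kappa;\beta)\simeq B(0,\kappa,\beta)$ and $B(-(\kappa;\chi))\simeq B(\chi,\kappa,0)$.

\begin{theorem}\label{th_crys}
The crystals $B(\chi,\kappa,\beta)$ are connected and pairwise non-isomorphic. If $\ell(\beta)\geq\ell(\chi')$, then
\[
B(\chi,\kappa,\beta)\otimes B(\chi',\kappa',\beta')\simeq\bigoplus_{\tau,\gamma}B(\chi,\tau,\gamma)^{\oplus N_{\tau,\gamma}},
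\]
where
\[
N_{\tau,\gamma}=\sum_{\rho,\delta}c_{\kappa,\rho}^\tau\ m_{\beta,\,-(\kappa';\chi')}^{(\rho;\delta)}\ m_{\delta,\beta'}^\gamma.
\]
Here $\tau,\rho$ run over partitions and $\gamma,\delta$ over $P^+$, and each $N_{\tau,\gamma}$ is finite. If $\ell(\beta)\leq\ell(\chi')$, the same numbers give the decomposition of the dual product: apply the formula to $B(\beta',\kappa',\chi')\otimes B(\beta,\kappa,\chi)$ and exchange the outer labels of each component.
\end{theorem}

\begin{proof}
The first assertion is Proposition \ref{prop_conn} for the orbit $(\kappa;\beta)$. By (F3) and duality, the product is
\[
B(-\chi)\otimes B(\kappa)\otimes\bigl[B(\beta)\otimes B(-(\kappa';\chi'))\bigr]\otimes B(\beta').
\]
The bracket has nonnegative level. By Proposition \ref{prop_dom} and (F3), it is a sum of crystals $B(\rho)\otimes B(\delta)$ with multiplicities $m_{\beta,-(\kappa';\chi')}^{(\rho;\delta)}$. We then decompose $B(\kappa)\otimes B(\rho)$ by (F3), and $B(\delta)\otimes B(\beta')$ by Proposition \ref{prop_dom}. The weights of the latter have degree $0$, so its components are of the form $B(\gamma)$ with $\gamma\in P^+$.

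For given $\tau$ and $\gamma$, we must have $\rho\subset\tau$, and $\delta+\beta'-\gamma$ must be a sum of positive roots. The second condition fixes the level of $\delta$. For $n\geq\rk\beta',\rk\gamma$ it also gives $\sum_{j>n}(\delta_j-\ell(\delta))\geq0$, that is, $\rk\delta\leq n$. So finitely many pairs $(\rho,\delta)$ contribute. The last assertion follows by duality.
\end{proof}

\begin{corollary}
Let $\lambda,\mu\in P$. If $\ell(\lambda)<0<\ell(\mu)$, write $W\lambda=-(\kappa;\chi)$ and $W\mu=(\kappa';\beta)$. Then
\[
B(\lambda)\otimes B(\mu)\simeq\bigoplus_\tau B(\chi,\tau,\beta)^{\oplus c_{\kappa,\kappa'}^\tau},
\]
and no component is an extremal weight crystal. In all other cases, every component of $B(\lambda)\otimes B(\mu)$ is an extremal weight crystal, with multiplicity given by Theorem \ref{th_crys}.
\end{corollary}

\begin{proof}
The first case follows from (F3) and the first assertion of the theorem. In the other cases we may assume, by duality, that $B(\lambda)=B(0,\kappa,\beta)$. Write $B(\mu)=B(\chi',\kappa',\beta')$. If $\ell(\beta)\geq\ell(\chi')$, every component has first label $0$. Otherwise $\chi'\neq0$, so $\beta'=0$ and every component has last label $0$.
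\end{proof}

\begin{example}
In type $B_n$, the square of the spin representation is the sum of the exterior powers $\Lambda^kE_n$, $0\leq k\leq n$. So in type $B_\infty$
\[
B(\omega_0)\otimes B(-\omega_0)\simeq\bigoplus_{k\geq0}B((1^k)),
\]
whereas $B(-\omega_0)\otimes B(\omega_0)$ is connected. Yet the two corresponding modules are isomorphic, by (F1). This module has zero socle, and each $V((1^k))$ occurs in it exactly once.
\end{example}

\subsection{Tame crystals}

\begin{theorem}\label{th_class}
Every connected tame normal crystal is isomorphic to $B(\chi,\kappa,\beta)$ for a unique triple $(\chi,\kappa,\beta)$.
\end{theorem}

\begin{proof}
By Theorem \ref{th_crys}, it is enough to embed the crystal in a finite tensor product of extremal weight crystals.

We first introduce a $\g_n$-crystal $\mathcal F_n$ made of rows $x\in\{\pm\frac12\}^n$. In types $B_n$ and $D_n$, $\mathcal F_n$ is the spin crystal. Its vertices are the single rows, and $\widetilde f_ix=x-\alpha_i$ whenever this is a row. In type $C_n$, $\mathcal F_n$ consists of the strictly increasing words in the letters $\overline n<\dots<\overline1<1<\dots<n$ of the vector crystal, where $\wt\overline i=\epsilon_i=-\wt i$. This set is stable under the Kashiwara operators. We encode such a word by two rows $x,y$: we put $x_i=\frac12$ if and only if $\overline i$ occurs, and $y_i=-\frac12$ if and only if $i$ occurs. The operators of color $i\geq1$ then act as on the tensor product $x\otimes y$. The operator $\widetilde f_0$ changes $(x_1,y_1)=(\frac12,\frac12)$ into $(-\frac12,-\frac12)$ and kills the other pairs.

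In every type, each fundamental crystal of $\g_n$ occurs in $\mathcal F_n$ or in $\mathcal F_n^{\otimes2}$. A vertex of $\mathcal F_n^{\otimes s}$ is an array with $n$ columns, and its weight is the sum of its rows. The operators with colors in $I_k$ involve only the first $k$ columns, by a rule independent of $n$.

The same rules define a normal $\g$-crystal $\mathcal F$ on infinite, eventually constant rows (pairs of rows in type $C_\infty$). A vertex of $\mathcal F$ of nonzero level has degree $0$. A vertex of level zero occurs only in type $C_\infty$, and it has either finitely many letters or finitely many missing letters. That finite number is constant on its component and bounds the degree. By Proposition \ref{prop_layer}, $\mathcal F$ is a union of extremal weight crystals.

Now let $b$ be a vertex of a connected tame crystal $B$. Put $\chi=\sum_i\varepsilon_i(b)\omega_i$ and $\beta=\sum_i\varphi_i(b)\omega_i$. Let $\xi$ be the highest weight of the $I_n$-component of $b$. The vertex $u_\chi\otimes b$ is a highest vertex of weight $\beta$. So $V_n(\xi)$ occurs in $V_n(-\chi)\otimes V_n(\beta)$, and the coordinates of $\xi$ are at most $\ell(\chi)+\ell(\beta)$. Thus $\xi$ is a sum of a bounded number of fundamental weights. The $I_n$-component of $b$ therefore embeds in $\mathcal F_n^{\otimes s}$ with $s$ bounded independently of $n$. Let $b^{(n)}$ be the image of $b$.

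Pass to a subsequence along which $s$ is constant and each column of $b^{(n)}$ is eventually independent of $n$. We obtain an array $b^\infty$ with infinite rows $x^1,\dots,x^t$. For every $k$, the $I_k$-components of $b$ and of $b^\infty$ are isomorphic by a map sending $b$ to $b^\infty$. Such a map is unique, so these isomorphisms are compatible. They identify $B$ with the component of $b^\infty$.

It remains to see that the rows are eventually constant. For large $i$ we have $\varepsilon_i(x^1\otimes\dots\otimes x^t)=\varepsilon_i(b)=0$. Hence $\varepsilon_i(x^1\otimes\dots\otimes x^j)=0$ for every $j$, and so $(x^1+\dots+x^j)(h_i)\geq0$. Thus each sequence $x^1+\dots+x^j$ is eventually nondecreasing. As it takes finitely many values, it is eventually constant. The same then holds for each $x^j$, and $b^\infty\in\mathcal F^{\otimes s}$.
\end{proof}

\section{Combinatorial question}

Isomorphisms between connected normal crystals are unique. So Theorem \ref{th_crys} defines a plactic product on the union of the $B(\chi,\kappa,\beta)$, which extends that of \cite{Lec}. We have not described this product by an algorithm. Is there an insertion scheme, on a suitable class of infinite tableaux, which computes it and whose recording objects are counted by the numbers $N_{\tau,\gamma}$?

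\end{document}
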